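\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage{a4wide}

\def\be{\begin{equation}}
\def\ee{\end{equation}}
\DeclareMathOperator{\arsinh}{arsinh}
\DeclareMathOperator{\artanh}{artanh}

\begin{document}

\title{Collision Spectrum And Lifetime Of A Bubble World}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We take our Universe to be the wall of a bubble expanding into a metastable
five-dimensional anti-de Sitter spacetime of radius $\ell$, where other bubbles
nucleate at a rate $\Gamma$ and grow freely. We calculate the spectrum of collisions
exactly, for arbitrary expansion histories of both walls. The flat, age-independent
spectrum estimated by Perkins is the small-bubble limit. The full spectrum has a
universal high energy tail, $dN\propto E^3dE$. If the bulk is unbounded, our entire
wall is engulfed with probability one within a proper time $\pi\ell/2$, for every
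$\Gamma>0$. For a de Sitter wall of radius $a_0$ the sharp time is
$a_0\arsinh(\ell/a_0)<\ell$, in place of the Hubble time estimated for the dark
bubble model. If the bulk is cut off at a large fixed radius, the total collision rate
falls as the inverse fourth power of the scale factor. Wherever this cutoff is
placed, the size that a de Sitter wall can reach is bounded by a multiple of
$(\Gamma\ell)^{-1/4}$.
\end{abstract}

\section{Introduction}

Brane worlds in five-dimensional anti-de Sitter spacetime (AdS$_5$) have been studied
intensively since the work of Randall and Sundrum \cite{RS}. A closed brane moving
through the bulk is an expanding Universe \cite{PK,DD}, and such a brane appears
whenever the bulk decays by bubble nucleation \cite{CDL}. This is the basis of the
dark bubble model of dark energy \cite{DB1,DB2}, whose embedding in string theory and
M-theory is under active study \cite{MTV}.

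A bulk that produces one bubble will produce others. Perkins \cite{WP} estimated
that small bubbles strike our wall at a rate independent of its age, with a flat
distribution of sizes. He inferred an energy spectrum $E^{-1+1/q}$, with $q$ and the
normalisation undetermined. Single collisions have since been used to model the big
bang \cite{MB,GIT}, and collision statistics have been developed for observers inside
a bubble in de Sitter spacetime \cite{GW,GGV}. In AdS the infinite volume makes the
total decay rate diverge \cite{HOP}. Harlow \cite{DH} calculated the survival
probability of a geodesic observer in the false vacuum, treating bubbles as light
cones, and showed that it vanishes within a proper time $\pi\ell/2$. For the
accelerated observers on a bubble wall a very different conclusion has been drawn.
It is argued in refs.~\cite{DB2,DB3} that, if the bulk is free of other bubbles at
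an initial time, the wall lasts for more than a Hubble time.

In this paper we solve the collision problem of ref.~\cite{WP} without expanding in
the size, age or speed of either bubble. The model and the motion of the walls are
described in section 2. In section 3 we derive the exact spectrum and its universal
tail. In section 4 we find the sharp lifetime of the wall, which extends the result
of ref.~\cite{DH} to the whole wall and to any growth law, and corrects the estimate
of refs.~\cite{DB2,DB3}. A long-lived bubble world therefore needs a cutoff on the
bulk, and section 5 determines what such a cutoff can achieve.

\section{Motion Of The Bubble Walls}

We set $\ell=1$ except where it is shown. The metric outside our bubble is
\be
ds_5^2=-f\,dT^2+f^{-1}dA^2+A^2d\Omega_3^2,\qquad f=1+A^2 .
\label{metric}
\ee
Our wall is at $T=t(\tau)$, $A=a(\tau)$, where $\tau$ is its proper time and
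$t(0)=0$. With $f$ evaluated on the wall,
\be
\dot t={\beta\over f},\qquad \beta=\sqrt{f+\dot a^2},\qquad
\kappa\equiv{\beta-\dot a\over a}={f\over a(\beta+\dot a)} .
\label{beta}
\ee
By late times we mean $a\gg1$ and $\dot a/a\ll1$, so that $\kappa\simeq1$.

The junction condition relates $a(\tau)$ to the energy density $\rho$ of the wall
through $8\pi G\rho a/3=\beta_{\rm in}-\beta$, where $\beta_{\rm in}$ is formed from
the interior metric \cite{DD,DB1}. We shall not need to solve it. We allow any
non-decreasing $a(\tau)$ that is continuous for $\tau\geq0$ and smooth and positive
for $\tau>0$. The other bubbles have scale factor $b(s)$ at proper age $s$, where $b$
is any function of the same kind. In static coordinates centred on such a bubble, the
time since its nucleation is $t_b(s)$, given by the analogue of (\ref{beta}). We write
\be
b_0=b(0),\qquad u_0=\sqrt{1+b_0^2},\qquad x_0=b_0+u_0 .
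\ee
The power laws $b\propto s^p$ of ref.~\cite{WP} are included, as are vacuum bubbles,
$b=b_0\cosh(s/b_0)$. Light-like walls, $b=\tan t_b$, are the limit $b_0\to0$ of the
latter.

The statistical model is that of ref.~\cite{WP} with the initial condition of
refs.~\cite{DB2,DH}. There are no other bubbles at $T=0$. They then nucleate at rest
at points $(T_0,A_0,{\bf n})$ of a Poisson process of intensity
$\Gamma A_0^3\,dT_0\,dA_0\,d\Omega_3$, provided that they fit outside our bubble. Each
grows as it would alone. We discuss the overlap of these bubbles with one another in
section 4.

Two bubbles are most easily compared in the open slicing of AdS, familiar from
refs.~\cite{CDL,DH}. Represent the bulk as $U^2+W^2-{\bf X}^2=1$ and, for a given
$T_0$, put
\be
\begin{split}
U&=\sqrt{1+A^2}\cos(T-T_0)=C\cosh\chi,\\
W&=\sqrt{1+A^2}\sin(T-T_0)=S,\qquad {\bf X}=A{\bf n}=C\sinh\chi\,{\bf n},
\end{split}
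\label{chart}
\ee
where $S=\sin\eta$ and $C=\cos\eta$. The metric becomes
\be
ds_5^2=-d\eta^2+C^2(d\chi^2+\sinh^2\chi\,d\Omega_3^2).
\ee
The range $0\leq\eta<\pi/2$ covers $0\leq T-T_0<\pi/2-\arctan A$, and the slice
$\eta=0$ is $T=T_0$. The Lorentz transformations of $(U,{\bf X})$ preserve $\eta$ and
act as the isometries of the hyperbolic space $H^4$. They carry a bubble nucleated at
the origin into one nucleated at rest at any other point of the slice. At each
$\eta$, therefore, {\it both bubbles are round balls in $H^4$ with fixed centres}.
Their radii $\chi_a$, $\chi_b$ and their separation $\xi$ are given by
\be
\sinh\chi_a={a\over C},\qquad \sinh\chi_b={b\over C},\qquad \sinh\xi=A_0,
\label{radii}
\ee
and $\eta$ is related to the age of the second bubble by
\be
S=\sqrt{1+b(s)^2}\,\sin t_b(s).
\label{Sofs}
\ee

Along a timelike curve $\eta$ increases at least as fast as proper time. The second
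wall therefore reaches $\eta=\pi/2$ at an age $s_*\leq\pi/2$. The same holds for our
wall in every chart, and we denote by $\tau_*$ the time at which it leaves the chart
with $T_0=0$. Thus
\be
t_b(s_*)+\arctan b(s_*)={\pi\over2},\qquad
t(\tau_*)+\arctan a(\tau_*)={\pi\over2},\qquad s_*,\tau_*\leq{\pi\over2}.
\label{star}
\ee
A wall cannot outrun light, so $\arctan b-\arctan b_0\leq t_b$. Hence
\be
b_*\equiv b(s_*)\leq\tan\Bigl({\pi\over4}+{1\over2}\arctan b_0\Bigr)=x_0 .
\label{bstar}
\ee

We also need the velocities of the walls. Let $r$ stand for $a$ or $b$, with a dot
denoting the derivative with respect to the corresponding proper time, and let
$U_r=\sqrt{r^2+C^2}$. An observer at constant $r$ moves through the open slicing with
speed $C\,d\chi/d\eta=rS/U_r\equiv\tanh\delta_r$. The wall has rapidity $\psi_r$
relative to this observer, and hence $\alpha_r=\psi_r+\delta_r$ relative to the open
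slicing, where
\be
\sinh\psi_r={\dot r\over\sqrt{1+r^2}},\qquad
e^{\pm\delta_r}={U_r\pm rS\over C\sqrt{1+r^2}} .
\label{rap}
\ee
In particular $d\eta/ds=\cosh\alpha_b$ and $C\,d\chi_b/d\eta=\tanh\alpha_b$.

\section{The Spectrum Of Collisions}

A bubble that fits outside ours has $\chi_a+\chi_b<\xi$ at $\eta=0$. By (\ref{radii})
both radii increase strictly and diverge as $\eta\to\pi/2$. There is therefore exactly
one moment at which $\chi_a+\chi_b=\xi$. Since $\eta$ is an increasing function of
proper time on each wall, this is the first contact for both. It occurs on the line
joining the centres, with relative rapidity $\vartheta=\alpha_a+\alpha_b$, and
\be
A_0=\sinh(\chi_a+\chi_b)={aU_b+bU_a\over C^2}.
\label{A0}
\ee
Thus {\it every} bubble hits ours, and does so at an age below $\pi\ell/2$. By
(\ref{bstar}), a bubble born with zero size has $b<\ell$ at first contact. The old,
cosmologically large bubbles contemplated in ref.~\cite{WP} do not occur in the
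spectrum.

Conversely, $\tau$ and $s<s_*$ determine $A_0$ through (\ref{Sofs}) and (\ref{A0}),
and they determine $T_0=t-\arcsin(S/\sqrt f)$. This is an allowed nucleation point
exactly when $T_0>0$. For $\tau\geq\tau_*$ all ages $0<s<s_*$ occur, while for
$\tau<\tau_*$ only those with $S<\sqrt f\sin t$ do.

To count the collisions, note that the incoming wall has inward rapidity
$\zeta=\alpha_b+\delta_a$ in the static frame, and speed $v=\tanh\zeta$. The metric is
static, so this wall reaches radius $A$ at a time $T_0+{\cal T}(A_0,A)$, with
$\partial{\cal T}/\partial A=-1/(fv)$. Differentiating
$t(\tau)=T_0+{\cal T}(A_0,a(\tau))$ at fixed $A_0$ gives
$dT_0/d\tau=(\beta+\dot a/v)/f$. The number of first contacts per unit proper time and
per unit proper volume $dV=a^3d\Omega_3$ of our wall is then
\be
{dN\over d\tau\,dV}=\Gamma\Bigl({A_0\over a}\Bigr)^3{\beta+\dot a/v\over f}\,dA_0
=\Gamma\Bigl({A_0\over a}\Bigr)^3{\sinh\vartheta\over\sqrt f\sinh\zeta}\,dA_0 .
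\label{flux}
\ee
The second form uses $\beta=\sqrt f\cosh\psi_a$, $\dot a=\sqrt f\sinh\psi_a$ and
$\vartheta=\zeta+\psi_a$. At fixed $a$ we have
\be
{d\xi\over ds}=\cosh\alpha_b\,{\tanh\delta_a+\tanh\alpha_b\over C}
={\sinh\zeta\over C\cosh\delta_a}={\sqrt f\sinh\zeta\over U_a}.
\ee
Writing $dN=\gamma(s,\tau)\,ds\,d\tau\,dV$, we obtain the exact spectrum,
\be
\boxed{\;\gamma(s,\tau)=\Gamma\,{A_0^3\sqrt{1+A_0^2}\over a^3\sqrt{a^2+C^2}}\,
\sinh(\alpha_a+\alpha_b).\;}
\label{master}
\ee
Every quantity on the right is given in terms of the two expansion histories by
(\ref{Sofs}), (\ref{rap}) and (\ref{A0}).

At late times $\psi_a\to0$, $\tanh\delta_a\to S$ and
$A_0/a\to(U_b+b)/C^2=1/(U_b-b)$, so that
\be
\gamma(s,\tau)\to\Gamma\,{\sinh(\alpha_b+\artanh S)\over(U_b-b)^4}.
\label{late}
\ee
The rate for bubbles of any given age does become independent of the age of our
Universe, whatever its equation of state. If $b\propto s^p$ with $0<p<1$, then as
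$s\to0$ the numerator is asymptotic to $\dot b$ and the denominator tends to one. This
gives $\gamma\,ds\simeq\Gamma\,db$, which is the flat spectrum of ref.~\cite{WP} with
its normalisation. However, the denominator vanishes at $s_*$. For light-like walls,
for example, $U_b=1$, $S=b$ and $\sinh\vartheta\,ds\to e^{\delta_a}d\eta=db/(1-b)$, so
\be
\gamma\,ds\to{\Gamma\,db\over(1-b/\ell)^5},\qquad 0<b<\ell .
\ee

This divergence is universal. Keep $\tau$ fixed and let $s\to s_*$, so that $C\to0$.
Let $g=\cosh\vartheta$ be the Lorentz factor of the impact, and let $\mu$ be the value
of $\sqrt{1+b^2+\dot b^2}-\dot b=\sqrt{1+b^2}\,e^{-\psi_b}$ at $s_*$. From (\ref{rap})
and (\ref{A0}),
\be
e^{\alpha_a}\simeq{2\over\kappa C},\qquad e^{\alpha_b}\simeq{2b_*\over\mu C},\qquad
{A_0\over a}\simeq{2b_*\over C^2}\simeq\kappa\mu g .
\label{asym}
\ee
The last relation may be differentiated, because $gC^2$ and $A_0C^2$ are smooth in $s$
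at $s_*$ and $d(C^2)/ds\to-2b_*/\mu\neq0$. Since $v\to1$, (\ref{flux}) becomes
\be
{dN\over d\tau\,dV}\simeq\Gamma\kappa^3\mu^4\,g^3\,dg,\qquad g\to\infty .
\label{tail}
\ee
An element of the incoming wall of unit proper volume has energy $E=g\rho(s)$ in our
frame, and its rest energy $\rho(s)$ tends to the constant $\rho(s_*)$. The high energy
spectrum is therefore $E^3dE$ for every pair of expansion histories. The growth law
enters only through the coefficient.

For vacuum bubbles the whole spectrum is elementary. In its own coordinates the wall
is the surface $U=u_0$, so $U_b=u_0$ and $S=b_0\sinh(s/b_0)$. It follows that
$\cosh\alpha_b=b/(b_0C)$ and $\sinh\alpha_b=u_0S/(b_0C)$. Then (\ref{rap}) and
(\ref{A0}) give
\be
b_0\sqrt f\cosh\zeta={bU_a+au_0S^2\over C^2}=A_0-u_0a .
\ee
Substituting $dA_0=b_0\sqrt f\sinh\zeta\,d\vartheta$ in (\ref{flux}), we find
\be
{dN\over d\tau\,dV}=\Gamma b_0
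\Bigl[u_0+{b_0\over a}\bigl(\beta g-\dot a\sqrt{g^2-1}\bigr)\Bigr]^3dg,
\qquad g>\cosh\psi_a .
\label{vac}
\ee
Here $b_*=u_0$ and $\dot b(s_*)=1/b_0$, so $\mu=b_0$ and (\ref{vac}) agrees with
(\ref{tail}).

For light-like walls, (\ref{flux}) holds with $v=1$ for {\it any} positive function
$f(A)$ in (\ref{metric}). Indeed the advanced time $T+\int dA/f$ cannot decrease along
a future-directed causal curve, and it increases along our wall, so first contact is
made by the ingoing radial ray. Hence
\be
{dN\over d\tau\,dV}={\Gamma A_0^3\,dA_0\over\kappa a^4}.
\label{null}
\ee
This covers the black hole and string cloud backgrounds that supply radiation and
matter in the dark bubble model \cite{DB2}.

\section{Lifetime Of The Bubble World}

The integral of (\ref{tail}) diverges, and the whole tail is present once
$\tau\geq\tau_*$. We now show that $\tau_*$ is the lifetime of the wall. For
$\tau<\tau_*$ define
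\be
\sin\eta_0=\sqrt f\sin t(\tau),\qquad \epsilon=\cos\eta_0 .
\ee
From $d\eta_0/d\tau=\cosh\alpha_a$ and (\ref{asym}) we have
$\epsilon^2\simeq2(\tau_*-\tau)/\kappa$ as $\tau\to\tau_*$.

Consider first one comoving observer at time $\tau$. In the chart based at $T_0$ the
observer has $S=\sqrt f\sin(t-T_0)$, so $|dT_0|=d\eta/\cosh\chi_a$ with
$0<\eta<\eta_0$. A bubble nucleated at $T_0$ contains the observer if its centre lies
within a distance $\chi_b(\eta)$ of the observer's position in $H^4$. The spacetime
volume element is $\cosh\xi\,dT_0$ times that of $H^4$. By the hyperbolic cosine rule,
the mean of $\cosh\xi$ over a sphere of radius $z$ about the observer is
$\cosh\chi_a\cosh z$. Its integral over the ball is therefore
${1\over2}\pi^2\cosh\chi_a\sinh^4\chi_b$. The factors of $\cosh\chi_a$ cancel, and the
mean number of bubbles containing the observer is
\be
N(\tau)={\pi^2\over2}\Gamma\int_0^{\eta_0}{b^4\over\cos^4\eta}\,d\eta-\Gamma V_{\rm ex}
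\simeq{\pi^2\over6}\Gamma b_*^4\Bigl[{\kappa\over2(\tau_*-\tau)}\Bigr]^{3/2}.
\label{N}
\ee
Here $V_{\rm ex}$ removes the bubbles that would not have fitted outside ours. It is
bounded, since these have $T_0<\pi/2$ and $\xi\leq\arsinh a(\tau_*)+\arsinh b_0$. For
light-like walls $b=\sin\eta$, and the integral reduces to the one found in
ref.~\cite{DH} for a geodesic observer. The probability that our observer has not been
hit is at most $e^{-N}$, and so vanishes as $\tau\to\tau_*$.

This leaves two questions. Rare parts of the wall might escape, and (\ref{N}) includes
bubbles that nucleate inside one another and so should not be counted. The following
argument settles both. All constants in it are independent of $\epsilon$, which is taken
to be small.

Let $L=\ln(1/\epsilon)$, $\chi_0=\arsinh b_0$ and $\lambda=e^{-\chi_0-3}$, and consider
only the nucleation times $0<T_0<\lambda\epsilon^2$. In each of the corresponding
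charts, our wall at time $\tau$ has
\be
\epsilon^2\leq C^2=1-f\sin^2(t-T_0)\leq(1+f)\epsilon^2 .
\ee
By (\ref{radii}), both $\chi_a$ and $\chi_b$ equal $L+O(1)$. Take a cap on our wall of
angular radius $\epsilon$ about the direction ${\bf n}$, and let $y$ be the point of
$H^4$ at distance $L$ from the origin in that direction. Since
$\epsilon\sinh\chi_a\leq a$, the cap lies within a bounded distance of $y$. There is
thus a constant $K>0$ such that every bubble centred within $L-K$ of $y$ contains the
whole cap.

Now take the hemisphere of radius $L-K-1$ about $y$ that faces away from the origin.
By the cosine rule its points have $2L-O(1)\leq\xi\leq2L$, so bubbles nucleated near it
fit outside ours. Its volume is of order $e^{3L}=\epsilon^{-3}$. We can therefore choose
at least $c\epsilon^{-3}$ points on it, with $c>0$, whose separations all exceed $2D$,
where $D=2\chi_0+2$.

Call such a point occupied if, in our interval of $T_0$, one bubble nucleates within
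unit distance of it and no other nucleates within distance $D$. Since $\cosh\xi$ is of
order $\epsilon^{-2}$, the two spacetime volumes involved are bounded above and below by
positive constants. The points are thus occupied independently, each with probability
at least some $p_0>0$. In this region light moves through the static $H^4$ with coordinate
speed $\cosh\xi\leq e^{\chi_0+2}\epsilon^{-2}$, and so covers less than unit distance
during the interval. Any bubble that overlapped the occupying bubble at its birth would
have to be centred within $D$ of the point. The occupying bubble is therefore born
entirely in false vacuum.

One occupied point is enough to engulf the cap, and $c'\epsilon^{-3}$ caps cover the
wall. Counting only bubbles born in false vacuum, we conclude that
\be
{\rm Prob}\,(\hbox{some point of the wall is not engulfed at }\tau)
\leq c'\epsilon^{-3}(1-p_0)^{c\epsilon^{-3}}\to0
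\label{cover}
\ee
as $\tau\to\tau_*$. {\it For every $\Gamma>0$ the entire wall is engulfed before
$\tau_*\leq\pi\ell/2$, with probability one.} For timelike walls this uses our
assumption that collisions among the other bubbles do not halt their advance. For
light-like walls that assumption is unnecessary, since their collisions cannot affect
the region outside their light cones.

The time $\tau_*$ is sharp. All contacts up to a time $\tau<\tau_*$ have
$C\geq\epsilon$, so by (\ref{A0}) they come from a bounded region of the bulk. The
probability of any collision by that time tends to zero with $\Gamma$. In the limit of
slow nucleation, the first collision and the loss of the whole wall both occur at
$\tau_*$.

For a de Sitter wall, $a=a_0\cosh(\tau/a_0)$, we have
$\sin\eta_0=a_0\sinh(\tau/a_0)$, and so
\be
\tau_*=a_0\arsinh{\ell\over a_0}<\ell .
\label{life}
\ee
For $\ell<0.1\,$mm this is less than $4\times10^{-13}\,$s. With the same initial
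condition, ref.~\cite{DB2} estimated a lifetime longer than the Hubble time $a_0$. That
estimate takes the global time before a collision to be of order $\ell$, which is the
time needed to travel from the boundary to the {\it centre} of AdS. Our wall, however,
is already at $a\gg\ell$. It is reached after a global time
$\ell\arctan(\ell/a)\simeq\ell^2/a$, and this cancels the large factor
$d\tau/dt\simeq a/\ell$. Nor does it help to suppose that the bulk is empty today
\cite{DB3}. We have allowed any $a(0)$ and $\dot a(0)$, so the present may be taken as
$\tau=0$.

Sources in the bulk do not remove the problem. Take any $f$ that grows like $A^2$, and
bubbles that contain the future light cones of their nucleation points. Define $\tau_*$
by $t=\int_a^\infty dA/f$. After this time all large $A_0$ contribute to (\ref{null}), so
the mean number of light cones making first contact in any open region of the wall's
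history is infinite. With probability one there is a contact in each member of a
countable base of such regions. Every event on the wall after $\tau_*$ has one of these
regions in its past, and so lies inside another bubble. If $f\simeq A^2$ outside the
wall and $\dot a/a\ll1$, then $t\simeq\tau/a$ and again $\tau_*\simeq\ell$.

\section{Collisions In A Finite Bulk}

It was noted in ref.~\cite{DB2} that a cutoff brane could lengthen the lifetime, and
recent versions of the dark bubble model contain one (see ref.~\cite{MTV}). Let the
bulk end at a fixed radius $A_e$. We model the edge only by requiring new bubbles to fit
inside it,
\be
A_0<A_c\equiv\sinh(\arsinh A_e-\arsinh b_0),
\ee
so that $A_c\simeq A_e/x_0$ for large $A_e$. The spectrum (\ref{master}) is unchanged up
to $A_0=A_c$ and vanishes beyond. For $\tau\geq\tau_*$ and large $A_c$, the integral of
(\ref{flux}) is dominated by its upper end, where $v\to1$. The total rate per unit volume
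is
\be
{\cal R}(\tau)\simeq{\Gamma\over4\kappa}\Bigl({A_c\over a}\Bigr)^4 .
\label{total}
\ee
Although (\ref{late}) is independent of age, the total rate is not. At late times it
falls as $\tau^{-2}$ in a radiation era and as $\tau^{-8/3}$ in a matter era. It is
dominated by impacts with $g$ of order $A_c/(a\kappa\mu)$.

A constant total rate is obtained if each side of the wall is instead an interior,
$A<a$, as in ref.~\cite{RS}. For light-like walls the first contact is then made by an
outgoing ray, and $dT_0/d\tau=(\beta-\dot a)/f$. Once $t>\arctan a$ all $0<A_0<a$
contribute, and each side gives
\be
{\cal R}={\Gamma a\over4(\beta+\dot a)}\to{\Gamma\ell\over4}.
\ee

We return to a wall with an exterior and ask how large it can grow. Vacuum bubbles
contain the future light cones of their nucleation points, since their walls are at
$U=u_0>1$ and the cones are at $U=1$. For these and for light-like bubbles, an observer
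has been hit if any such cone has touched the wall in the observer's past. Let
$\omega=\int_{\tau_*}^\tau d\tau'/a+\omega_*$ be conformal time, and let
$\Omega(\theta)=\pi(2\theta-\sin2\theta)$ be the volume of a cap of radius $\theta$ on the
unit three-sphere, with $\Omega=2\pi^2$ for $\theta>\pi$. A cone that arrives after
$\tau_*$ from $x_0\sqrt{1+a^2}<A_0<A_c$ belongs to an allowed bubble. Counting these cones
with (\ref{null}), the probability $P$ that a comoving observer has not been hit satisfies
\be
-\ln P\geq{\Gamma\over4}\int_{\omega_*}^{\omega}{d\omega'\over\kappa}\,
\bigl[A_c^4-x_0^4(1+a^2)^2\bigr]_+\,\Omega(\omega-\omega').
\label{bound}
\ee
Here $a$ and $\kappa$ are evaluated at $\omega'$, and $[\ ]_+$ denotes the positive part.
This holds for any expansion history.

For a de Sitter wall we choose $\tan\omega_*=1/a_0$, so that $a=a_0/\cos\omega$ and
$\kappa=(\sqrt{1+a_0^2}-\sin\omega)/a_0$. The wall must lie within the bulk, so $A_e\geq a$.
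As $a\to\infty$ we thus have $\omega\to\pi/2$ and $A_c\to\infty$. By dominated convergence,
the right hand side of (\ref{bound}) divided by $\Gamma A_c^4$ tends to
\be
k={1\over4}\int_{\omega_*}^{\pi/2}{d\omega'\over\kappa}\,
\Omega\Bigl({\pi\over2}-\omega'\Bigr),\qquad
k\to{\pi(\pi^2-4)\over16}\simeq1.15\quad\hbox{for}\quad a_0\gg\ell .
\ee
In the other direction, the wall always has $t<\pi/2$. It is certainly untouched if nothing
nucleates in the region $0<T_0<\pi/2$, $A_0<A_c$, which has volume $\pi^3A_c^4/4$. Hence
\be
\exp\Bigl(-{\pi^3\over4}\Gamma\ell A_c^4\Bigr)\leq P\leq
\exp\bigl(-(k-o(1))\,\Gamma\ell A_c^4\bigr),
\label{two}
\ee
where $o(1)$ vanishes as $a\to\infty$, uniformly in $\Gamma$ and in $A_e\geq a$.

A distant cutoff admits too many bubbles, while a close one is soon reached by our own wall.
For slow nucleation, (\ref{two}) shows that the best choice allows the wall to reach
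\be
a_{\rm max}\sim x_0\,(\Gamma\ell)^{-1/4},
\label{amax}
\ee
up to a factor of order one. Beyond this size the mean untouched volume, $2\pi^2a^3P$, tends
to zero wherever the cutoff is placed. This contrasts with a de Sitter false vacuum, in which
an infinite volume of each bubble escapes collision \cite{GGV}.

If $\Gamma\propto e^{-B}$, the greatest number of e-folds is $B/4$, up to logarithms of the
other scales. For the dark bubble the nucleation probability agrees with Vilenkin's tunnelling
probability \cite{DPTV}, so $B$ is the four-dimensional de Sitter entropy. The limit is then
about a quarter of that entropy, far more than observation requires. A static cutoff can
therefore protect the dark bubble from collisions for much longer than the age of the Universe.

\section{Conclusions}

We have calculated the collision spectrum of a bubble world exactly, for arbitrary expansion
histories and freely growing bubbles. The result, (\ref{master}), contains the estimate of
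ref.~\cite{WP} as its small-bubble limit and has a universal $E^3$ tail. In an unbounded bulk
the tail engulfs the whole wall by the time $\tau_*\leq\pi\ell/2$, however slow the nucleation,
so an initial condition alone cannot give a long-lived bubble world. With a static cutoff the
total rate falls as $a^{-4}$, and a de Sitter wall can grow only to the size (\ref{amax}). We
have not treated the dynamics after a collision, or a cutoff that moves outwards with the wall.

\begin{thebibliography}{99}
\bibitem{RS}
L. Randall and R. Sundrum, Phys. Rev. Lett. {\bf 83}, 4690 (1999)
\bibitem{PK}
P. Kraus, JHEP {\bf 9912}, 011 (1999)
\bibitem{DD}
N. Deruelle and T. Dolezel, Phys. Rev. D {\bf 62}, 103502 (2000)
\bibitem{CDL}
S. Coleman and F. De Luccia, Phys. Rev. D {\bf 21}, 3305 (1980)
\bibitem{DB1}
S. Banerjee, U. Danielsson, G. Dibitetto, S. Giri and M. Schillo,
Phys. Rev. Lett. {\bf 121}, 261301 (2018), arXiv:1807.01570
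\bibitem{DB2}
S. Banerjee, U. Danielsson, G. Dibitetto, S. Giri and M. Schillo,
JHEP {\bf 1910}, 164 (2019), arXiv:1907.04268; the lifetime is estimated in section 3
\bibitem{MTV}
V. Menet, A. Tomasiello and V. Van Hemelryck, arXiv:2610.08939
\bibitem{WP}
W. B. Perkins, {\it Colliding Bubble Worlds}, gr-qc/0010053
\bibitem{MB}
M. Bucher, hep-th/0107148
\bibitem{GIT}
U. Gen, A. Ishibashi and T. Tanaka, Phys. Rev. D {\bf 66}, 023519 (2002)
\bibitem{GW}
A. H. Guth and E. J. Weinberg, Nucl. Phys. B {\bf 212}, 321 (1983)
\bibitem{GGV}
J. Garriga, A. H. Guth and A. Vilenkin, hep-th/0612242
\bibitem{HOP}
G. T. Horowitz, J. Orgera and J. Polchinski, Phys. Rev. D {\bf 77}, 024004 (2008)
\bibitem{DH}
D. Harlow, arXiv:1003.5909
\bibitem{DB3}
S. Banerjee, U. Danielsson and S. Giri, arXiv:2212.14004, section V
\bibitem{DPTV}
U. H. Danielsson, D. Panizo, R. Tielemans and T. Van Riet, arXiv:2105.03253
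\end{thebibliography}
\end{document}
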